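\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\br}{\operatorname{b}}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The rings over which Hermann's theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all commutative rings over which the syzygies of polynomials of degree at most $d$ in $N$ variables are generated in a degree bounded in terms of $N$ and $d$. They are the rings whose localizations have bounded rank in the sense of Cohen, and the bound is then doubly exponential in $N$. It follows that polynomial rings over coherent rings of finite rank are coherent. We also treat bounds that may depend on the number of polynomials, and we classify the super coherent rings among Noetherian rings and among reduced rings with infinite residue fields.
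\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring, and let $f_1,\dots,f_n\in R[X]=R[X_1,\dots,X_N]$ have degree at most $d$. If $R$ is a field, then by a theorem of Hermann \cite{Hermann} (see also \cite{Seidenberg}) the solutions of
\begin{equation}\tag{1}\label{eq}
f_1y_1+\cdots+f_ny_n=0
\end{equation}
are generated by solutions whose degrees are bounded in terms of $N$ and $d$. In this article we find all rings with this property.

Following Cohen \cite{Cohen}, the {\bf rank} of $R$ is the least $m$ such that every finitely generated ideal of $R$ has $m$ generators, or $\infty$ if there is no such $m$. The {\bf local rank} of $R$ is the supremum of the ranks of its localizations at maximal ideals.

\begin{theoremA}
The following conditions on a ring $R$ are equivalent:
\begin{enumerate}
\item For all $N$ and $d$ there is an integer $\beta(N,d)$ such that, for all $n$ and all $f_1,\dots,f_n\in R[X]$ of degree $\leq d$, the solutions of \eqref{eq} are generated by solutions of degree $\leq\beta(N,d)$.
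\item Such an integer exists for $N=d=1$.
\item $R$ has finite local rank.
\end{enumerate}
If $R$ has local rank $m$, then necessarily $\beta(1,1)\geq m$, and for $d\geq1$ one may take
$$\beta(N,d)=(m+d)^{(2N+3)2^{N+1}}.$$
If all residue fields of $R$ are infinite, one may take $\beta(N,d)=(m+d)^{2^N}$.
\end{theoremA}

No chain condition or coherence is assumed, so the module of solutions need not be finitely generated. Doubly exponential growth in $N$ is unavoidable already over fields \cite{BS,MM}.

Previously, bounds were known for several separate classes of rings. Aschenbrenner gave explicit bounds over $\Z$ and over almost Dedekind domains in \cite{A1}. Schoutens \cite{Schoutens} treated Artinian local rings of bounded length. In \cite{A2}, which is our starting point, Aschenbrenner showed by a non-constructive argument that bounds depending on $N$, $d$ and $n$ exist over semihereditary rings and over certain nilpotent thickenings of them. All these rings have finite local rank. So has every algebra that is generated as a module by $m$ elements over a Pr\"ufer domain. For example, one bound serves for all orders in number fields of degree $\leq m$ and for all their quotients.

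The case $m=1$ of our proof also shows that the bounds for semihereditary rings can be taken doubly exponential, as asked in \cite[\S3]{A2}. A related bound for Gr\"obner bases over valued fields is due to Chan and Maclagan \cite{CM}.

The argument in \cite{A2} rests on the theorem of Vasconcelos that polynomial rings over semihereditary rings are coherent \cite[Chapter~7]{Glaz}. We go in the opposite direction and obtain a new coherence theorem from the bounds.

\begin{theoremB}
If $R$ is coherent and has finite local rank, then $R[X_1,\dots,X_N]$ is coherent for every $N$.
\end{theoremB}

Coherence of $R$ alone is not enough, by an example of Soublin \cite{Soublin1}. Theorem~B applies to every coherent ring whose ideals are locally totally ordered, with or without zero-divisors. It also applies to rings such as $\Z_p\ltimes(\Q_p/\Z_p)^m$, whose nilradical is not finitely generated.

Next we allow the bound to depend on the size of the system. Say that $R$ is {\bf bounded in $N$ variables} if for all $s,n,d$ there is a $\beta$ such that, for each $s\times n$ matrix $A$ over $R[X_1,\dots,X_N]$ of degree $\leq d$, the solutions of $Ay=0$ are generated in degree $\leq\beta$. A ring is {\bf uniformly coherent} if the syzygies of any $n$ of its elements have $\alpha(n)$ generators, for some function $\alpha$ \cite{Soublin2}. As in \cite{A2}, it is {\bf super coherent} if moreover the solutions of \eqref{eq} are generated in a degree bounded in terms of $N$, $d$ and $n$.

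\begin{theoremC}
Suppose that all residue fields of $R$ are infinite. If $R$ is bounded in one variable, then it is bounded in any number of variables. In particular, if $R^{\N}[X_1]$ is coherent, then $R$ is super coherent.
\end{theoremC}

Thus the uniform version of the question whether coherence passes from one variable to several (see \cite[Chapter~7]{Glaz}) has a positive answer for such rings. For two large classes of rings we can say exactly what super coherence means.

\begin{theoremD}
Suppose that $R$ is Noetherian, or that $R$ is reduced and all its residue fields are infinite. The following are equivalent:
\begin{enumerate}
\item $R$ is super coherent.
\item $R$ is uniformly coherent, and there is a degree bound for \eqref{eq} in the case $N=d=1$, $n=3$.
\item $R$ is uniformly coherent and has finite local rank.
\end{enumerate}
A Noetherian ring is super coherent if and only if it has finite rank.
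\end{theoremD}

We do not know whether Theorem~D holds for all rings.

The upper bounds are proved by induction on hyperplane sections. This method goes back to Mumford \cite{BM}, and we use it in a form close to \cite{CS}. It was carried out over Artinian base rings in \cite{BG,CFN}. Those proofs find a good hyperplane by avoiding associated primes, and they conclude with a strictly decreasing sequence of lengths. Neither step is available here. We replace the first by counting the eigenvalues of a matrix polynomial. We replace the second by the sharp Dedekind--Mertens lemma of Heinzer and Huneke \cite{HH}. Both replacements need only a bound on numbers of generators.

\subsection*{Organization of the paper}
Section~\ref{prelim} fixes notation and translates the problem into one about regularity. Section~\ref{hyper} contains the inductive step. Theorems~A and~B are proved in Section~\ref{finite}, together with a definability result for ideal membership. Theorems~C and~D are proved in Sections~\ref{one} and~\ref{super}.

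\section{Preliminaries}\label{prelim}

Rings are commutative and non-zero. The residue fields of $R$ are the fields $R/\m$ with $\m$ maximal. Each of the degree bounds considered above passes to localizations with the same constants, since we may clear denominators and solution modules localize. The same is true of uniform coherence.

\subsection*{Breadth}
The {\bf breadth} $\br(E)=\br_R(E)$ of an $R$-module $E$ is the least $b\in\N\cup\{\infty\}$ such that every finitely generated submodule of $E$ has $b$ generators. So $\br(R)$ is the rank of $R$.

\begin{lemma}\label{breadth}
Let $E'\subseteq E$ be $R$-modules.
\begin{enumerate}
\item $\max\{\br(E'),\br(E/E')\}\leq\br(E)\leq\br(E')+\br(E/E')$.
\item If $R$ is local and $E$ contains a direct sum of $t$ non-zero submodules, then $t\leq\br(E)$.
\item If $E$ is a module over an $R$-algebra $R'$, then $\br_{R'}(E)\leq\br_R(E)$.
\end{enumerate}
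\end{lemma}

\begin{proof}
Let $F\subseteq E$ be finitely generated. Choose $\br(E/E')$ elements of $F$ that generate its image in $E/E'$. Subtracting combinations of these, we move the given generators of $F$ into $E'$, where they can be replaced by $\br(E')$ elements. This proves the second inequality in (1). Over a local ring, a direct sum of $t$ non-zero cyclic modules needs $t$ generators, which gives (2). The rest is clear.
\end{proof}

\subsection*{Regularity}
Give $S=R[X_1,\dots,X_N]$ its standard grading, and put $S_+=(X_1,\dots,X_N)$. Graded $S$-modules are assumed to vanish in negative degrees. We write $H_i(M)$ for the Koszul homology of $M$ with respect to $X_1,\dots,X_N$, and set
$$\reg M=\sup\{j-i:H_i(M)_j\neq0\}.$$
(See \cite{CJR} for regularity over arbitrary base rings.) A graded module $M$ is generated in degrees $\leq r$ if and only if $H_0(M)_j=0$ for all $j>r$. Koszul homology commutes with flat base change, so $\reg M$ is the supremum of the regularities of the localizations of $M$ at the maximal ideals of $R$.

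Let $T(M)$ be the submodule of elements killed by a power of $S_+$. A non-zero homogeneous element of $T(M)$ has a non-zero homogeneous multiple killed by $S_+$, and $H_N(M)=(0:_MS_+)(-N)$. Hence
\begin{equation}\label{torsion}
T(M)_j=0\qquad\text{for }j>\reg M.
\end{equation}

We say that $M$ has {\bf type $(s,n,d)$}, where $d\geq1$, if it is the cokernel of a graded map $S(-d)^n\to S^s$. In that case $H_1(M)_j=0$ for $j\neq d$.

\begin{lemma}\label{translate}
Let $A$ be an $s\times n$ matrix over $R[X_1,\dots,X_N]$ of degree $\leq d$. Homogenize its entries to degree $d$ with a new variable $X_0$, and let $M$ be the resulting module of type $(s,n,d)$. Suppose $\reg M<\beta$, where $\beta\geq1$. Then every solution $y$ of $Ay=0$ is a sum of terms $X^\nu z$ with
$$Az=0,\qquad\deg z\leq\beta,\qquad|\nu|+\deg z\leq\deg y.$$
\end{lemma}

\begin{proof}
Let $Z$ be the kernel of the homogenized map. Free modules have no higher Koszul homology, so $H_0(Z)_j\cong H_2(M)_j$ for $j>d$. Therefore $Z$ is generated in degrees $\leq\beta+d$. Setting $X_0=1$ identifies $Z_{e+d}$ with the module of solutions of degree $\leq e$, and the claim follows.
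\end{proof}

\subsection*{Contents}
For a polynomial $f$ in one variable, let $c(f)$ be the ideal generated by its coefficients. We use the following form of the Dedekind--Mertens lemma.

\begin{theorem}[Heinzer--Huneke \cite{HH}]\label{DM}
Let $f$ and $g$ be polynomials in one variable over a ring. If $c(g)$ is generated by $e\geq1$ elements, then $c(f)^ec(g)=c(f)^{e-1}c(fg)$.
\end{theorem}

\section{Hyperplane Sections}\label{hyper}

In this section $N\geq1$, and $M$ is an $S$-module of type $(s,n,d)$. Let $u$ be a new indeterminate, and put
$$\lambda(u)=X_1+uX_2+\cdots+u^{N-1}X_N\in S[u].$$
For $c\in R$, the quotient $M/\lambda(c)M$ is a module of type $(s,n,d)$ over the ring $S/\lambda(c)S\cong R[X_2,\dots,X_N]$. Its Koszul homology and regularity are taken over this ring.

\begin{lemma}\label{step}
Let $c\in R$, and put $\overline M=M/\lambda(c)M$ and $K=(0:_M\lambda(c))$. Suppose that $r\geq d$, that $\reg\overline M<r$, and that $S_+^eK_r=0$. Then $K_j=0$ for $j\geq r+e$, and $\reg M<r+e$.
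\end{lemma}

\begin{proof}
We may compute $H_i(M)$ with the sequence $\lambda(c),X_2,\dots,X_N$. The complex $M(-1)\to M$ given by $\lambda(c)$ has homology $K(-1)$ and $\overline M$. So there are exact sequences
$$H_{i+1}(\overline M)\to H_{i-1}(K)(-1)\to H_i(M)\to H_i(\overline M),$$
where the homology of $K$ is taken with respect to $X_2,\dots,X_N$.

Take $i=1$. For $j>r$, both $H_2(\overline M)_{j+1}$ and $H_1(M)_{j+1}$ vanish, so $H_0(K)_j=0$. Thus $K$ is generated in degrees $\leq r$, and therefore $K_j=0$ for $j\geq r+e$.

Finally, $H_{i-1}(K)(-1)_j$ is a subquotient of a sum of copies of $K_{j-i}$. The exact sequences now give $\reg M<r+e$.
\end{proof}

Only the single component $K_r$ has to be controlled. To do so, we compare it with
$$Z=\ker\bigl(\lambda(u)\colon M_r[u]\to M_{r+1}[u]\bigr).$$

\begin{lemma}\label{content}
Let $z\in Z$. If the $R$-module spanned by the coefficients of $z$ has $e$ generators, then $S_+^e$ kills these coefficients.
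\end{lemma}

\begin{proof}
The case $e=0$ is trivial. Otherwise apply Theorem~\ref{DM} over the ring $S\ltimes M$, with $f=\lambda(u)$ and $g=z$.
\end{proof}

Call $c\in R$ {\bf good} (for $M$ and $r$) if every $y\in M_r$ with $\lambda(c)y=0$ has the form $z(c)$ for some $z\in Z$. Otherwise call $c$ {\bf bad}. Bad elements are eigenvalues of $u$ on
$$Q=M_{r+1}[u]/\lambda(u)M_r[u],$$
as the next lemma shows.

\begin{lemma}\label{bad}
Let $R$ be local, and let $c_1,\dots,c_t$ be bad elements with distinct residues. Then there are non-zero $q_1,\dots,q_t\in Q$ such that
\begin{enumerate}
\item $(u-c_i)q_i=0$;
\item $q_i$ is represented by a polynomial of degree $\leq N-2$ in $u$;
\item the sum of the submodules $Rq_i$ is direct.
\end{enumerate}
In particular, $t\leq(N-1)\br(M_{r+1})$.
\end{lemma}

\begin{proof}
Let $y\in M_r$ witness that $c_i$ is bad. Since $\lambda(c_i)y=0$, we have $\lambda(u)y=(u-c_i)w$ with $w\in M_{r+1}[u]$ of degree $\leq N-2$. Let $q_i$ be the class of $w$. If $w=\lambda(u)z'$ with $z'\in M_r[u]$, then $z=y-(u-c_i)z'$ lies in $Z$ and $z(c_i)=y$, which is a contradiction. So $q_i\neq0$.

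The operator $\prod_{j\neq i}(u-c_j)$ acts on $Rq_i$ as a unit of $R$, and it kills the other $q_j$. This gives (3). By (2), all the $q_i$ lie in a homomorphic image of $M_{r+1}^{N-1}$. The last assertion now follows from Lemma~\ref{breadth}.
\end{proof}

\section{Rings of Finite Local Rank}\label{finite}

\subsection*{The bound on regularity}

\begin{prop}\label{regbound}
Let $R$ be local of rank $\leq m$, and let $M$ have type $(s,n,d)$ in $N\geq1$ variables. Put $a=ms+d$, where $s\geq1$. If the residue field of $R$ has at least $a^{N2^N}$ elements, then
$$\reg M<a^{2^{N-1}}.$$
For an arbitrary residue field, $\reg M<a^{(2N+1)2^N}$.
\end{prop}

\begin{proof}
Suppose first that the residue field has at least $a^{N2^N}$ elements. Define
$$r_0=d,\qquad B_0=ms,\qquad r_i=r_{i-1}+B_{i-1},\qquad B_i=r_iB_{i-1}.$$
Then $r_i+B_i\leq(r_{i-1}+B_{i-1})^2$, and so $r_i\leq a^{2^{i-1}}$ for $i\geq1$. We show by induction on $i\leq N$ that every module $M$ of type $(s,n,d)$ in $i$ variables satisfies
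\begin{equation}\label{induction}
\reg M<r_i\qquad\text{and}\qquad\sum_j\br\bigl(T(M)_j\bigr)\leq B_i.
\end{equation}
For $i=0$ we have $M=T(M)=R^s$, placed in degree $0$, and \eqref{induction} holds.

Let $i\geq1$ and $r=r_{i-1}$. The $R$-module $M_{r+1}$ has at most $s(r+2)^{i-1}$ generators, and $r+2\leq a^{2^N}$. Also $(N-1)ms<a^{N+1}\leq a^{2^N}$. Hence
$$(i-1)\br(M_{r+1})\leq(N-1)ms\,a^{(N-1)2^N}<a^{N2^N}.$$
By Lemma~\ref{bad} there is a good element $c$. Write $\ell=\lambda(c)$, $\overline M=M/\ell M$, $K=(0:_M\ell)$ and $T=T(M)$. The inductive hypothesis applies to $\overline M$.

We apply Lemma~\ref{content} twice. First take $e=\br(M_r)$, which is finite. We find that the coefficients of all elements of $Z$ lie in $T_r$ and are killed by $S_+^e$. Since $c$ is good, $S_+^eK_r=0$. By Lemma~\ref{step}, $K$ vanishes in large degrees, so $K\subseteq T$.

Now suppose $\ell y\in T$. Then $S_+^ky\subseteq K\subseteq T$ for some $k$, and so $y\in T$. Thus $T/\ell T$ embeds in $T(\overline M)$. By Lemma~\ref{breadth},
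$$\br(T_j)\leq\br(T_{j-1})+\br\bigl(T(\overline M)_j\bigr).$$
Summing these inequalities gives $\br(T_j)\leq B_{i-1}$ for every $j$.

Since the coefficients of elements of $Z$ lie in $T_r$, we may apply Lemma~\ref{content} again with $e=B_{i-1}$. So $S_+^{B_{i-1}}K_r=0$, and Lemma~\ref{step} yields $\reg M<r_i$. By \eqref{torsion}, at most $r_i$ components of $T$ are non-zero. Hence $\sum_j\br(T_j)\leq r_iB_{i-1}=B_i$. This proves \eqref{induction}.

It remains to treat a finite residue field. Put $e=16^Na$. Choose a monic $h\in R[v]$ of degree $e$ that is irreducible over the residue field, and let $R'=R[v]/(h)$. The ring $R'$ is local and is a free $R$-module of rank $e$. By Lemma~\ref{breadth} its rank as a ring is at most $em$. Put $a'=ems+d$. Then
$$a'\leq16^Na^2\leq a^{4N+2},$$
and
$$N2^N\log_2a'\leq N2^N(4N+2\log_2a)\leq2N(N+1)2^Na\leq e.$$
The residue field of $R'$ has at least $2^e$ elements, so the first case applies to $M\otimes_RR'$. By faithful flatness,
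$$\reg M<(a')^{2^{N-1}}\leq a^{(2N+1)2^N}.\qedhere$$
\end{proof}

We apply the proposition in $N+1$ variables to each localization of $R$ at a maximal ideal. With Lemma~\ref{translate}, this gives the following result for systems.

\begin{theorem}\label{systems}
Let $R$ have local rank $\leq m$. Let $A$ be an $s\times n$ matrix over $R[X_1,\dots,X_N]$ of degree $\leq d$, where $d\geq1$, and put
$$\beta=(ms+d)^{(2N+3)2^{N+1}}.$$
Then every solution $y$ of $Ay=0$ is a sum of terms $X^\nu z$ with $Az=0$, $\deg z\leq\beta$ and $|\nu|+\deg z\leq\deg y$. If all residue fields of $R$ are infinite, the same holds with $\beta=(ms+d)^{2^N}$.
\end{theorem}

\begin{proof}[Proof of Theorem~A]
Theorem~\ref{systems} gives (3)~$\Rightarrow$~(1), with the stated bounds. The implication (1)~$\Rightarrow$~(2) is trivial.

For the remaining assertions we may assume that $(R,\m)$ is local. Let $a_1,\dots,a_t$ be a minimal generating set of an ideal $I$. It suffices to show that $\beta(1,1)\geq t$. Consider the following polynomials in one variable $X$:
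$$f_0=a_1X,\qquad f_i=a_i-a_{i+1}X\quad(0<i<t),\qquad f_t=a_t.$$
They have the syzygy $(-1,X,X^2,\dots,X^t)$. Hence every generating set of the syzygy module contains an element $y$ with $y_0\notin\m[X]$.

The $a_i$ form a basis of $I/\m I$. Reading $\sum f_iy_i=0$ in $(I/\m I)[X]$, we obtain $y_1\equiv-Xy_0$, and $y_i\equiv Xy_{i-1}$ for $1<i\leq t$, modulo $\m[X]$. Therefore $\deg y_t\geq t$.
\end{proof}

\subsection*{Coherence and definability}

\begin{proof}[Proof of Theorem~B]
The solutions of \eqref{eq} of degree $\leq\beta(N,d)$ form the kernel of a map between finite free $R$-modules. This kernel is finitely generated because $R$ is coherent. By Theorem~A it generates all solutions. So every finitely generated ideal of $R[X]$ is finitely presented.
\end{proof}

Let $\mathcal L^*_{\mathrm{rad}}$ be the language of rings with additional predicates for the relations $r_0\in\sqrt{(r_1,\dots,r_k)}$. It is shown in \cite[\S4]{A2} that for any $g_1,\dots,g_k\in\Z[C,X]$, the condition $1\in(g_1(c,X),\dots,g_k(c,X))$ on the parameter tuple $c$ is expressed in all rings by one quantifier-free $\mathcal L^*_{\mathrm{rad}}$-formula.

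\begin{cor}
Let $f_0,\dots,f_n\in\Z[C,X]$ and $m\geq1$. There is an existential $\mathcal L^*_{\mathrm{rad}}$-formula which, in every ring $R$ of rank $\leq m$, defines the set of all $c$ with
$$f_0(c,X)\in\bigl(f_1(c,X),\dots,f_n(c,X)\bigr)R[X].$$
\end{cor}

\begin{proof}
Membership holds if and only if there are finitely many syzygies of $f_0(c,X),\dots,f_n(c,X)$ whose zeroth components generate the unit ideal. By Theorem~A we may take them of degree $\leq\beta$, with $\beta$ independent of $R$ and $c$. By Lemma~\ref{breadth}, their $R$-linear span has $m(n+1)\binom{N+\beta}{N}$ generators. Now quantify existentially over the coefficients of that many syzygies, and apply the result just quoted.
\end{proof}

\section{Reduction to One Variable}\label{one}

We now prove Theorem~C. The induction is the same as before, but the estimates on breadth are replaced by the bounds in one variable.

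Suppose that $R$ is bounded in one variable and that its residue fields are infinite. We claim that modules of type $(s,n,d)$ in $N$ variables over the rings $R_\m$ have bounded regularity. Here and below, ``bounded'' means bounded in terms of $N,s,n,d$ and the one-variable bounds of $R$. By Lemma~\ref{translate}, the claim gives the first assertion of the theorem.

The case $N=0$ is trivial. Let $N\geq1$, replace $R$ by $R_\m$, and let $M$ have type $(s,n,d)$. By induction there is a bounded $r\geq d$ such that $\reg M/\lambda(c)M<r$ for all $c\in R$. The $R$-modules $M_r$ and $M_{r+1}$ have presentations of bounded size. Hence $Z$ is the image of the solution module of a system over $R[u]$ of bounded size and degree. So $Z$ is generated by polynomials of degree $\leq D$ in $u$, with $D$ bounded. By Lemma~\ref{content}, $S_+^{D+1}$ kills the coefficients of these generators.

Next let $c_1,\dots,c_t$ be bad elements with distinct residues. Take $q_i$ as in Lemma~\ref{bad}, and put $q=q_1+\cdots+q_t$. Whatever $t$ is, $q$ is represented by a single polynomial of degree $\leq N-2$. Therefore the annihilator of $q$ in $R[u]$ is also the image of the solution module of a system of bounded size and degree. So it is generated in a bounded degree $D'$.

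This annihilator contains the monic polynomial $\prod_i(u-c_i)$. Hence it contains some $p\notin\m[u]$ with $\deg p\leq D'$. From
$$0=pq=\sum_ip(c_i)q_i$$
we get $p(c_i)q_i=0$ for all $i$, and so $p(c_i)\in\m$. Thus $t\leq D'$.

The residue field is infinite, so there is a good element $c$. Then $S_+^{D+1}$ kills $(0:_M\lambda(c))_r$, and Lemma~\ref{step} gives $\reg M\leq r+D$. This proves the claim.

For the last assertion we use the product argument of \cite{A2}. Suppose that $R^\N[X_1]$ is coherent. Then $R^\N$ is coherent, so $R$ is uniformly coherent (\cite{Soublin2}; see also \cite[\S2]{A2}). If $R$ were not bounded in one variable, there would be matrices $A_k$ over $R[X_1]$, of fixed size and bounded degree, such that the solutions of $A_ky=0$ are not generated in degree $\leq k$. The sequence $(A_k)$ is a matrix over $R^\N[X_1]$, and its solution module is finitely generated. Projecting a finite set of generators to the $k$th factor, for large $k$, gives a contradiction. \qed

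\section{Super Coherent Rings}\label{super}

In Theorem~D, the implication (1)~$\Rightarrow$~(2) is trivial, and (3)~$\Rightarrow$~(1) follows from Theorem~A. It remains to prove (2)~$\Rightarrow$~(3). Under (2), there are constants $g$ and $\rho$ such that the following hold in every localization $R_\m$:
\begin{itemize}
\item[(G)] Every ideal $(a):(b)$ has $g$ generators.
\item[(P)] Any two elements $a,b$ satisfy $F(a,b)=0$ for some binary form $F$ of degree $\rho$ having a unit coefficient.
\end{itemize}
For (G) we can take $g=\alpha(2)$. Property (P) comes from the next lemma, which is modeled on Soublin's example \cite{Soublin1}. We shall then bound the rank of $R_\m$ in terms of $g$ and $\rho$.

\begin{lemma}\label{forms}
Let $(R,\m)$ be local, and let $\beta$ be a degree bound for \eqref{eq} in the case $N=d=1$, $n=3$. Then \textup{(P)} holds with $\rho=2\beta+2$.
\end{lemma}

\begin{proof}
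Put $k=\beta+1$. Since $a-bX$ divides $a^k-b^kX^k$, the polynomials $a^k$, $b^k$, $a-bX$ have a syzygy with first component $1$. So they have a syzygy $(y_1,y_2,y_3)$ of degree $<k$ with $y_1\notin\m[X]$.

For a polynomial $p$ of degree $\leq k$, write $p^*(U,V)=V^kp(U/V)$. The form $((a-bX)y_3)^*$ is divisible by $aV-bU$, so it vanishes at $(a,b)$. Hence
$$F=U^ky_1^*+V^ky_2^*$$
vanishes at $(a,b)$. The two summands have no monomial in common, so $F$ has a unit coefficient.
\end{proof}

Recall that in an integrally closed local domain, if an element $w$ of the fraction field is a root of a polynomial with a unit coefficient, then $w$ or $w^{-1}$ lies in the domain \cite[Theorem~67]{Kaplansky}. Together with Lemma~\ref{forms} and Theorem~A, this gives a converse to the main theorem of \cite{A2}.

\begin{cor}
An integrally closed domain admits a degree bound for \eqref{eq} in the case $N=d=1$, $n=3$ if and only if it is a Pr\"ufer domain.
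\end{cor}

\subsection*{Noetherian rings}

\begin{prop}\label{noeth}
A Noetherian local ring $(R,\m)$ satisfying \textup{(G)} and \textup{(P)} has rank at most $g\rho^{g-1}$.
\end{prop}

\begin{proof}
Parameters are analytically independent, so (P) gives $\dim R\leq1$. Choose $t$, possibly zero, such that $R/tR$ is Artinian and non-zero. Let $z$ represent a non-zero element of its socle. Then $\m=(t):(z)$, so $\m$ has $g$ generators.

Write $\operatorname{gr}_\m R=k[x_1,\dots,x_g]/J$ and fix a monomial order. By (P), for each $i\neq j$ the ideal $J$ contains a non-zero form of degree $\rho$ in $x_i$ and $x_j$. So a monomial outside the initial ideal of $J$ has at most one exponent $\geq\rho$. These monomials are therefore covered by $g\rho^{g-1}$ chains under divisibility.

An antichain meets each chain at most once. Passing to initial ideals, we see that every homogeneous ideal of $\operatorname{gr}_\m R$ has $g\rho^{g-1}$ homogeneous generators. Finally, elements of an ideal $I\subseteq R$ generate $I$ if their initial forms generate $\operatorname{gr}(I)$.
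\end{proof}

This proves (2)~$\Rightarrow$~(3) for Noetherian rings. A Noetherian ring of finite local rank $m$ has dimension $\leq1$, so it has rank $\leq m+1$ by Forster's theorem \cite{Forster}. Conversely, a Noetherian ring of finite rank is uniformly coherent by Lemma~\ref{breadth}, and it has finite local rank. The last sentence of Theorem~D follows.

\subsection*{Domains}
In this subsection $(R,\m)$ is a coherent local domain with infinite residue field. We assume that $R$ is not a field and that it satisfies (G) and (P). Let $K$ be its fraction field, and let $\overline R$ be its integral closure. A {\bf lattice} is a non-zero finitely generated $R$-submodule of $K$. By coherence, lattices are finitely presented, and the intersection of two lattices is a lattice.

By (P), every $w\in K$ is a root of a polynomial over $R$ of degree $\leq\rho$ with a unit coefficient. This has the following consequences.
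\begin{itemize}
\item[(a)] The ring $\overline R$ is a Pr\"ufer domain, by the fact recalled above.
\item[(b)] It has at most $\rho$ maximal ideals $\n_i$. Indeed, given finitely many of them, we can choose $w\in\overline R$ congruent modulo these to elements of $R$ with distinct residues. Let $V_i=\overline R_{\n_i}$, with valuation $v_i$.
\item[(c)] Let $w$ be integral over a local ring $R_1$ with $R\subseteq R_1\subseteq K$. By Nakayama's lemma, $1,w,\dots,w^{\rho-1}$ span $R_1[w]$ over $R_1$. In particular, if $x,y\in R_1$ and $x/y$ is integral over $R_1$, then $x^\rho\in yR_1$.
\item[(d)] Every lattice $L$ contains an element $y$ with $L\subseteq y\overline R$. This holds because $L/\m L$ is not the union of the finitely many proper subspaces on which some $v_i$ exceeds its minimum on $L$.
\end{itemize}

\begin{lemma}\label{union}
Every finitely generated proper ideal of $R$ lies in a proper ideal with $g$ generators. Consequently $R/\m^j$ has length $\leq j^g$. Moreover, if an ideal of an $R$-algebra contains $x^e$ for all $x\in\m$, then it contains $\m^{ge}$.
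\end{lemma}

\begin{proof}
Let $\fa$ be a non-zero finitely generated proper ideal. By (c) and (d), there is a $y\in\fa$ with $\fa^j\subseteq yR$ for some $j\geq1$. Take $j$ minimal, and choose $z\in\fa^{j-1}\setminus yR$. Then $(y):(z)$ is a proper ideal containing $\fa$, and it has $g$ generators by (G).

It follows that $\dim\m/\m^2\leq g$, which gives the bound on the length. A product of $ge$ elements of $\m$ lies in the $ge$th power of a proper ideal with $g$ generators. This gives the last assertion.
\end{proof}

\begin{lemma}\label{flat}
There is an ideal $J$ of $R$ that is a directed union of principal ideals and satisfies $\m^{2g\rho}\subseteq J\subseteq\m$.
\end{lemma}

\begin{proof}
Suppose first that for every non-zero $x\in\m$ and every $i$ there is a $y\in\m$ with $2v_i(y)\leq v_i(x)$. By (d), given $x_1,x_2\in\m$, there is a single non-zero $y\in\m$ with $x_1,x_2\in y^2\overline R$.

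Let $x$ be one of $x_1,x_2$, and write $x=y^2w$. By (c), $w^{2\rho}$ is an $R$-linear combination of the $w^j$ with $j<\rho$, and $y^{2\rho}w^j\in R$ for these $j$. Hence
$$x^{2\rho}=y^{2\rho}\cdot y^{2\rho}w^{2\rho}\in y^{2\rho}R.$$
So the ideals $x^{2\rho}R$ with $x\in\m$ form a directed family. By Lemma~\ref{union}, their union $J$ has the required properties.

In the remaining case there are an index $i$ and a non-zero $x\in\m$ such that $y^2\in xV_i$ for all $y\in\m$. We show that $\m$ is then finitely generated. Choose $w\in\overline R\setminus\n_i$ lying in all the other $\n_j$. Put
$$R'=R[w],\qquad\n=\n_i\cap R',\qquad R_1=R'_\n.$$
The only maximal ideal of $\overline R$ over $\n$ is $\n_i$, so the integral closure of $R_1$ is $V_i$. By (c), $y^{2\rho}\in xR_1$ for all $y\in\m$. By Lemma~\ref{union}, a power of $\m$ kills the non-zero ring $R_1/xR_1$.

It follows that the maximal ideal $\n$ is minimal over $xR'$. Now $\overline R/x\overline R$ has only finitely many minimal primes, by (a) and (b), and hence so has $R'/xR'$. Therefore $\n$ is an isolated point of $\operatorname{Spec}R'/xR'$, and $R_1/xR_1$ is a direct factor of $R'/xR'$. In particular it is a finitely presented $R$-module. It contains an element with annihilator $\m$, so $\m$ is finitely generated by coherence.

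Finally, apply (d) to $\m$, and take $J=yR$. By (c) and Lemma~\ref{union}, $\m^{g\rho}\subseteq J$.
\end{proof}

\begin{prop}\label{domain}
The rank of $R$ is at most $(2g\rho)^g$.
\end{prop}

\begin{proof}
Take $J$ as in Lemma~\ref{flat}. For a lattice $L$, let $\chi(L)$ be the length of $L/JL$. This is a positive integer. It depends only on the isomorphism type of $L$, and it is at least the minimal number of generators of $L$. Since $\chi(R)\leq(2g\rho)^g$, it suffices to prove that $\chi$ is constant.

As $J$ is a directed union of principal ideals, $\operatorname{Tor}_1^R(L,R/J)=0$ for every lattice $L$. Hence
\begin{equation}\label{modular}
\chi(L+L')+\chi(L\cap L')=\chi(L)+\chi(L').
\end{equation}

Let $\chi_0$ be the minimum of $\chi$, attained at $L_0$. If $L$ and $L'$ both attain the minimum, then by \eqref{modular} so does $L+L'$. For any lattice $L$, the product $LL_0$ is a finite sum of scalar multiples of $L_0$. Therefore $\chi(LL_0)=\chi_0$.

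By (d), we may scale $L_0$ so that $1\in L_0\subseteq\overline R$. Let $w_1,\dots,w_q$ be non-zero generators of $L_0$. Let $\mathcal L_j$ be the set of lattices that are stable under multiplication by $w_1,\dots,w_j$. If $L\in\mathcal L_q$, then $L=LL_0$. So $\chi=\chi_0$ on $\mathcal L_q$.

We now descend from $\mathcal L_q$ to $\mathcal L_0$, which is the set of all lattices. Suppose that $\chi=\chi_0$ on $\mathcal L_j$, where $j\geq1$. Write $w=w_j$, and define two operators on $\mathcal L_{j-1}$ by
$$\sigma L=L+wL,\qquad\delta L=L\cap w^{-1}L.$$
By \eqref{modular},
\begin{equation}\label{mean}
\chi(\sigma L)+\chi(\delta L)=2\chi(L).
\end{equation}
By (c), the lattices $\sigma^\rho L$ and $\delta^\rho L$ are stable under $w$. So they lie in $\mathcal L_j$ and are fixed by both operators.

We claim that $\sigma$ and $\delta$ generate a finite monoid. We have $\sigma^kL\subseteq L'$ if and only if $L\subseteq\delta^kL'$. This Galois connection gives
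$$\sigma^k\delta^k\sigma^k=\sigma^k,\qquad\delta^k\sigma^k\delta^k=\delta^k.$$
Take a shortest word representing a given element of the monoid, and divide it into maximal blocks of equal letters. Each block has length $\leq\rho$. By the displayed identities, each interior block is strictly longer than one of its two neighbors. Hence the block lengths first increase strictly and then decrease strictly, with at most one tie in between. So there are at most $2\rho$ blocks, and the claim follows.

Let $L\in\mathcal L_{j-1}$. In its finite orbit choose $L'$ with $\chi(L')$ maximal. By \eqref{mean}, $\sigma L'$ also attains the maximum. Repeating this, so does $\sigma^\rho L'$, which lies in $\mathcal L_j$. Thus $\chi(L)\leq\chi_0$, and $\chi=\chi_0$ on $\mathcal L_{j-1}$. By descending induction, $\chi$ is constant.
\end{proof}

\subsection*{Reduced rings}
Let $(R,\m)$ be a coherent reduced local ring with infinite residue field that satisfies (G) and (P). Let $\p_1,\dots,\p_t$ be distinct minimal primes. Choose $z_i\notin\p_i$ lying in all the other $\p_j$, and choose $c_1,\dots,c_t\in R$ with distinct residues. Apply (P) to $a=\sum c_iz_i$ and $b=\sum z_i$. Reducing modulo $\p_i$ gives $F(c_i,1)\in\p_i\subseteq\m$. Hence $t\leq\rho$.

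We may therefore assume that $\p_1,\dots,\p_t$ are all the minimal primes. Then $\p_i$ is the annihilator of $z_i$. So it is finitely generated, and $R/\p_i$ is coherent. The domain $R/\p_i$ inherits (P). It also inherits (G), because
$$(aR+\p_i):(b)=(az_i):(bz_i).$$
Since $R$ embeds in $\prod_iR/\p_i$, Proposition~\ref{domain} and Lemma~\ref{breadth} show that $R$ has rank at most $\rho(2g\rho)^g$. This completes the proof of Theorem~D. \qed

\begin{question}
Does every super coherent ring have finite local rank? By Theorem~A, a positive answer would extend the equivalence of (1) and (3) in Theorem~D to all rings.
\end{question}

\end{document}
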